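\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Alg}{\mathsf{Alg}_{\caO}(\caC)}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{{\bf (Co)localization of algebras over operads\\ by mapping cylinders}}
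\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r that tensor-closed (co)localizations of algebras over a colored operad are computed on underlying objects. In both cases the (co)localized algebra is built by attaching a countable sequence of mapping cylinders.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

Many constructions in homotopy theory, among them completions, connective covers and motivic slices, are made from Bousfield localizations and colocalizations. To calculate with them one wants to know that they respect multiplicative structures, and that they do so functorially.

For structures described by a strongly admissible colored operad, this is the content of the two main theorems on algebras in \cite[Theorems 3.8 and 3.14]{GRSO}. Let $F$ be the free algebra functor and $U$ the forgetful functor. Given a set of objects $\caK$ or a set of maps $\caS$, suitably compatible with the tensor product, the theorems say that $U$ takes $\bL F(\caK)$-colocalizations to $\caK$-colocalizations, and $\bL F(\caS)$-localizations to $\caS$-localizations. They were motivated by the multiplicative properties of the slice filtration. We reprove them as Theorems~\ref{thm:coloc} and~\ref{thm:loc}.

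The proof in \cite{GRSO} resolves an algebra by the bar construction and shows that $U$ preserves homotopy colimits of simplicial algebras. For this it applies, in a Reedy model category, the theorem that cofibrant algebras have cofibrant underlying objects \cite{BM,Spi}. That theorem rests on a filtration of pushouts along free maps and on an equivariant analysis of its layers. The localization theorem uses in addition a transfer result from \cite{Gut}; see also \cite{CGMV}. White and Yau \cite{WY1,WY2} instead use such a filtration to lift the (co)localized model structure to algebras. We refer to \cite{BW,CRT,WY3} for comparisons of these approaches in the setting of monads. There is an $\infty$-categorical counterpart in \cite[\S2.2.1]{HA}, but to apply it to strict algebras one needs a rectification theorem, and the filtration returns in its proof \cite{PS}.

Our argument needs neither the filtration nor the bar resolution. Given an algebra $A$ and a map $f\colon UA\to Y$, we attach the free algebra on the mapping cylinder of $f$ to $A$. The result is the realization of a simplicial algebra with terms $A\amalg F(Z)$, so it can be studied through coproducts alone. Repeating the construction gives a sequence
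\[
UA_0\longrightarrow \Cyl(f_0)\longrightarrow UA_1\longrightarrow \Cyl(f_1)\longrightarrow\cdots.
\]
We arrange that all the cylinders are models for the desired (co)localization, and that the maps between them are weak equivalences. The colimit is then such a model as well, and it is an algebra. Apart from this, only general facts about model categories are used.

Our statements differ from those of \cite{GRSO} in two respects. First, we do not assume that any (co)localized model structure exists. Second, for colocalizations we require the objects $\caO(\,;c)$ of nullary operations to be colocal. This condition is missing from \cite[Theorem 3.8]{GRSO}, but it follows from the conclusion of that theorem, which is false without it (Remark~\ref{rem:nullary}).

Several ingredients are borrowed. Mapping cylinders of ring spectra are described as realizations in \cite[VII.3]{EKMM}. Carrying all the coproducts $A\amalg F(Z)$ through an induction is the idea behind enveloping operads \cite{BM,Spi}. Our pushout along the counit is a homotopical form of Kelly's way of transporting a reflection across an adjunction \cite{Kel}. Lemmas~\ref{lem:free} and~\ref{lem:real} are standard and correspond to \cite[Lemmas 3.4, 3.12 and 2.6]{GRSO}; the second goes back to \cite{May}. We include their proofs. The contribution of this paper is the way these ingredients are combined, and in particular the use of the interleaved sequence above.

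Mapping cylinders are studied in \S\ref{sec:cyl}, and the two theorems are deduced in \S\ref{sec:main}. Appendix~\ref{app:model} collects what we need about model categories. Appendix~\ref{app:colors} compares two conventions for sets of colors.

\section{Mapping cylinders of algebras over colored operads}
\label{sec:cyl}

As in \cite{GRSO}, we work in a cofibrantly generated simplicial symmetric monoidal model category $\caC$. Its simplicial structure comes from a strong symmetric monoidal left Quillen functor from simplicial sets, so its unit is cofibrant. We write $0$ for initial objects, and $P\cdot X$ for the coproduct of copies of $X$ indexed by a set $P$. The labels (A1)--(A3) refer to the standard facts listed in Appendix~\ref{app:model}.

Fix a set of colors $C$, a set $\caK$ of objects of $\Ho(\caC)$, and a set $\caS$ of maps in $\Ho(\caC)$. Let $\caK^C$ and $\caS^C$ consist of the elements of $\caK$ and $\caS$ placed in a single color, with $0$ in the other colors. The resulting (co)local objects and equivalences in $\caC^C$ are the colorwise ones, as in \cite{GRSO}; see also Appendix~\ref{app:colors}.

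For a $C$-colored operad $\caO$ in $\caC$, let $F\colon\caC^C\rightleftarrows\Alg\colon U$ be the free-forgetful adjunction. Its monad $T=UF$ is given by
\begin{equation}
\label{eq:T}
T(X)(c)=\coprod_{(c_1,\dots,c_n)}
\bigl(\caO(c_1,\dots,c_n;c)\otimes X(c_1)\otimes\dots\otimes X(c_n)\bigr)/G.
\end{equation}
Here $(c_1,\dots,c_n)$ runs through representatives of the $\Sigma_n$-orbits in $C^n$ for $n\ge0$, and $G$ is its stabilizer. Tensor powers preserve reflexive coequalizers and sequential colimits. Hence so do $T$ and $U$.

The operad $\caO$ is \emph{admissible} if $\Alg$ is a cofibrantly generated model category with weak equivalences and fibrations created by $U$. It is \emph{$\Sigma$-cofibrant} if each $\caO(c_1,\dots,c_n;c)$ is a projectively cofibrant $G$-object. We consider the following hypotheses.
\begin{itemize}
\item[(K)] The $\caK$-colocal objects are closed under $\otimes^{\bL}$, are preserved by the functors $\caO(c_1,\dots,c_n;c)\otimes^{\bL}-$ for $n\ge1$, and include the objects $\caO(\,;c)$.
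\item[(S)] The $\caS$-local equivalences are closed under $\otimes^{\bL}$.
\end{itemize}
For the rest of this section $\caO$ is admissible and $\Sigma$-cofibrant. For an algebra $A$ and an object $Z$ of $\caC^C$, put
\[
T_A(Z)=U(A\amalg FZ).
\]

\begin{definition}
A cofibrant algebra $A$ is \emph{flat} if $T_A$ preserves cofibrant objects. A flat algebra is \emph{$\caK$-flat} if $T_A$ takes cofibrant colocal objects to colocal objects. It is \emph{$\caS$-flat} if $T_A$ takes local equivalences between cofibrant objects to local equivalences.
\end{definition}

Since $UA=T_A(0)$, the object $UA$ is cofibrant if $A$ is flat, and colocal if $A$ is $\caK$-flat.

\begin{lemma}
\label{lem:free}
The initial algebra $F(0)$ is flat. It is $\caK$-flat under {\rm(K)}, and $\caS$-flat under {\rm(S)}.
\end{lemma}
\begin{proof}
We have $T_{F(0)}=T$. Let $X$ be cofibrant. The $G$-object $V=X(c_1)\otimes\dots\otimes X(c_n)$ is cofibrant in $\caC$, so $\Hom(V,-)$ preserves trivial fibrations of $G$-objects. Its left adjoint $-\otimes V$ therefore preserves projectively cofibrant $G$-objects. By (A3), $T(X)(c)$ is cofibrant, and \eqref{eq:T} presents it as a homotopy colimit of the objects
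\[
\caO(c_1,\dots,c_n;c)\otimes^{\bL}X(c_1)\otimes^{\bL}\dots\otimes^{\bL}X(c_n).
\]
Under (K) these are colocal when $X$ is. Under (S) a local equivalence $X\to X'$ induces local equivalences on them. Now apply (A1).
\end{proof}

The next two lemmas do not use the model structure on algebras.

\begin{lemma}
\label{lem:real}
Realization of underlying objects defines a colimit-preserving functor $|-|$ from simplicial $\caO$-algebras to $\caO$-algebras, and $|FX_\bullet|\cong F|X_\bullet|$ naturally in $X_\bullet$.
\end{lemma}
\begin{proof}
Give simplicial objects in $\caC$ the levelwise tensor product. The diagonals of the simplices $\Delta[n]$ induce associative, unital and symmetric maps
\[
|V_\bullet\otimes W_\bullet|\longrightarrow|V_\bullet|\otimes|W_\bullet|.
\]
If $V_\bullet=K_\bullet\cdot V$ and $W_\bullet=L_\bullet\cdot W$ for simplicial sets $K$ and $L$, this is an isomorphism, both sides being $(K\times L)\otimes V\otimes W$. Every simplicial object is a colimit of objects of this form, and both sides preserve colimits in each variable. Thus realization is a strong symmetric monoidal left adjoint. Its right adjoint is then lax symmetric monoidal, and the adjunction lifts to algebras over $\caO$, regarded as a constant simplicial operad. The lifted right adjoint commutes with $U$, so the lifted left adjoint commutes with $F$.
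\end{proof}

\begin{lemma}
\label{lem:split}
Let $A$ be an algebra, $W$ and $X$ objects of $\caC^C$, and $R$ a finite set. For $P\subseteq R$ put $E(P)=T_A(W\amalg P\cdot X)$. If $E(R)$ is cofibrant, then
\[
\colim_{P\subsetneq R}E(P)\longrightarrow E(R)
\]
is a cofibration.
\end{lemma}
\begin{proof}
The algebra $B=A\amalg FW$ is the reflexive coequalizer of $FTUB\rightrightarrows FUB$. Hence $E(P)$ is the coequalizer of
\[
T(TUB\amalg P\cdot X)\rightrightarrows T(UB\amalg P\cdot X).
\]
Distribute the tensor products in \eqref{eq:T} over the two displayed coproducts. Sort the terms by the set $Q\subseteq P$ of those $p$ for which the $p$-th copy of $X$ contributes a tensor factor. Permuting the factors does not change $Q$. Neither do the two maps: one applies the action $TUB\to UB$, the other composes operations, and both leave the factors from $X$ alone. The part of the diagram belonging to $Q$ is the same for all $P\supseteq Q$. Writing $N_Q$ for its coequalizer, we obtain
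\[
E(P)\cong\coprod_{Q\subseteq P}N_Q,
\]
compatibly with inclusions of subsets. The map in the statement is therefore the inclusion of the summand $\coprod_{Q\subsetneq R}N_Q$ in $E(R)$.

Finally, a summand inclusion $V\to V\amalg N$ with cofibrant target is a cofibration. Indeed, given a lifting problem against a trivial fibration, first lift the map defined on $V\amalg N$. Then replace the restriction of this lift to $V$ by the prescribed map.
\end{proof}

For $f\colon X\to Y$ in $\caC^C$, let $\Cyl(f)$ be obtained by gluing $\Delta[1]\otimes X$ to $Y$ along $f$ at the vertex $1$. If $X$ and $Y$ are cofibrant, the vertex $0$ gives a factorization of $f$ into a cofibration $X\to\Cyl(f)$ and a weak equivalence $\Cyl(f)\to Y$. When $X=UA$ for an algebra $A$, we define $A_f$ by the pushout
\begin{equation}
\label{eq:attach}
\vcenter{\xymatrix{
FUA\ar[r]\ar[d] & F\Cyl(f)\ar[d]\\
A\ar[r] & A_f
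}}
\end{equation}
along the counit. By adjunction, $UA\to UA_f$ factors as $UA\to\Cyl(f)\to UA_f$.

\begin{proposition}
\label{prop:attach}
Let $A$ be flat, and let $f\colon UA\to Y$ have cofibrant target.
\begin{itemize}
\item[{\rm(i)}] The algebra $A_f$ is flat. The map $A\to A_f$ is a cofibration, and so is $T_A(Z)\to T_{A_f}(Z)$ for every cofibrant $Z$.
\item[{\rm(ii)}] If $A$ is $\caK$-flat and $Y$ is colocal, then $A_f$ is $\caK$-flat.
\item[{\rm(iii)}] If $A$ is $\caS$-flat, then so is $A_f$. If in addition $f$ is a local equivalence, then so is $UA\to UA_f$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $X=UA$. The map $A\to A_f$ is a cofibration, being a pushout of the cofibration $FX\to F\Cyl(f)$.

The object $\Cyl(f)$ is the realization of the simplicial object obtained by gluing $\Delta[1]_\bullet\cdot X$ to the constant object $Y$. In degree $n$ this is $X\amalg R_n\cdot X\amalg Y$, where $R_n$ is the set of the $n$ surjections $[n]\to[1]$ in $\Delta$. Form the pushout \eqref{eq:attach} degreewise and take the coproduct with $FZ$. Lemma~\ref{lem:real} gives
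\begin{equation}
\label{eq:key}
T_{A_f}(Z)\cong|E_\bullet|,\qquad E_n=T_A(Z\amalg Y\amalg R_n\cdot X),
\end{equation}
naturally in $Z$ and in $Y$ as an object under $X$.

Let $Z$ be cofibrant, so that every $E_n$ is cofibrant. A surjection $\sigma\colon[n]\to[k]$ acts on $E_\bullet$ through the injection $\sigma^*\colon R_k\to R_n$. Sending $\sigma$ to the image of $\sigma^*$ identifies the poset of surjections out of $[n]$ with the poset of subsets of $R_n$. So the latching maps of $E_\bullet$ are the maps of Lemma~\ref{lem:split}, and $E_\bullet$ is Reedy cofibrant. By (A3), $T_{A_f}(Z)$ is cofibrant and is a homotopy colimit of $E_\bullet$.

The map in (i) is the composite $T_A(Z)\to T_A(Z\amalg Y)=E_0\to|E_\bullet|$. The first map is a cofibration by Lemma~\ref{lem:split} for a one-element set, and the second by (A3). This proves (i).

In (ii), the objects $X$ and $Y$ are colocal. If $Z$ is colocal too, then so is each $E_n$, and hence so is $|E_\bullet|$.

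In (iii), a local equivalence $Z\to Z'$ between cofibrant objects induces a local equivalence on each $E_n$, and hence on $|E_\bullet|$. Thus $A_f$ is $\caS$-flat. If $f$ is a local equivalence, compare \eqref{eq:key} for $\mathrm{id}\colon X\to X$ and for $f\colon X\to Y$, with $Z=0$. The same reasoning shows that $UA_{\mathrm{id}}\to UA_f$ is a local equivalence. But $A\to A_{\mathrm{id}}$ is a weak equivalence, since it is a pushout of the trivial cofibration $FX\to F(\Delta[1]\otimes X)$.
\end{proof}

A \emph{tower} on a flat algebra $A_0$ is a sequence of algebras $A_{k+1}=(A_k)_{f_k}$, where each $f_k\colon UA_k\to Y_k$ has cofibrant target. We write $A_\infty=\colim_kA_k$ and $M_k=\Cyl(f_k)$. The object $UA_\infty$ is the colimit of
\begin{equation}
\label{eq:seq}
UA_0\longrightarrow M_0\longrightarrow UA_1\longrightarrow M_1\longrightarrow\cdots.
\end{equation}

\begin{lemma}
\label{lem:tower}
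For every tower the following holds.
\begin{itemize}
\item[{\rm(i)}] If $A_0$ is $\caS$-flat, then so is $A_\infty$.
\item[{\rm(ii)}] If all the maps $M_k\to M_{k+1}$ are weak equivalences, then so is $M_0\to UA_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:attach}(i), $A_\infty$ is cofibrant, and for cofibrant $Z$ the object $T_{A_\infty}(Z)=\colim_kT_{A_k}(Z)$ is a colimit along cofibrations between cofibrant objects. It is therefore cofibrant and a homotopy colimit. Now (i) follows from Proposition~\ref{prop:attach}(iii) and (A1).

Taking $Z=0$ shows that $\hocolim_kUA_k\to UA_\infty$ is a weak equivalence. The two alternating subsequences of \eqref{eq:seq} are cofinal, so $\hocolim_kM_k\to UA_\infty$ is a weak equivalence as well. Under the assumption of (ii), so is $M_0\to\hocolim_kM_k$.
\end{proof}

\section{(Co)localization of algebras}
\label{sec:main}

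An admissible operad $\caO$ is \emph{strongly admissible} if it receives a weak equivalence $\varphi\colon\caO'\to\caO$ from an admissible $\Sigma$-cofibrant operad which induces a Quillen equivalence on algebras. This agrees with \cite[Definition 2.2]{GRSO}, whose second alternative implies the first when the unit is cofibrant.

The restriction functor $\varphi^*$ commutes with the forgetful functors, so $\bL\varphi_!$ commutes with the derived free functors. Since a Quillen equivalence preserves derived mapping spaces, $\varphi^*$ identifies the (co)localizations of $\caO$-algebras considered below with those of $\caO'$-algebras. The hypotheses (K) and (S) are also unchanged when $\caO$ is replaced by $\caO'$. In the proofs we therefore assume that $\caO$ is admissible and $\Sigma$-cofibrant.

\subsection{Colocalization of algebras}

We build the colocalization of an algebra from the initial algebra, attaching the same object at every step.

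\begin{lemma}
\label{lem:approx}
Let $\caO$ be admissible and $\Sigma$-cofibrant, and assume {\rm(K)}. Let $A$ be a fibrant algebra and $p\colon Y\to UA$ a colocalization which is a fibration with cofibrant source. There exist a tower on $F(0)$ with all $UA_k$ and $M_k$ colocal, and a map $g\colon A_\infty\to A$, such that $Ug$ is a colocalization.
\end{lemma}
\begin{proof}
We construct $\caK$-flat algebras $A_k$ and compatible maps $g_k\colon A_k\to A$. Lemma~\ref{lem:free} lets us begin with $A_0=F(0)$. Given $g_k$, the object $UA_k$ is cofibrant and colocal, so
\[
p_*\colon\Map(UA_k,Y)\longrightarrow\Map(UA_k,UA)
\]
is a trivial fibration of simplicial sets. Hence $Ug_k=pf_k$ for some $f_k\colon UA_k\to Y$. The algebra $A_{k+1}=(A_k)_{f_k}$ is $\caK$-flat by Proposition~\ref{prop:attach}(ii). The composite $M_k\to Y\to UA$ extends $Ug_k$, and so defines $g_{k+1}$ by \eqref{eq:attach}. Let $g=\colim_k g_k$.

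The sequence \eqref{eq:seq} now lies over $UA$, and each $M_k\to UA$ is a colocalization. Thus $M_k\to M_{k+1}$ is a colocal equivalence between colocal objects, and so a weak equivalence. By Lemma~\ref{lem:tower}(ii), $M_0\to UA_\infty$ is a weak equivalence over $UA$.
\end{proof}

\begin{theorem}
\label{thm:coloc}
Let $\caO$ be a strongly admissible $C$-colored operad in $\caC$, and let $\caK$ satisfy {\rm(K)}. Every $\caO$-algebra $A$ has an $\bL F(\caK^C)$-colocalization. For every such colocalization $A'\to A$, the map $UA'\to UA$ is a $\caK^C$-colocalization.
\end{theorem}
\begin{proof}
We may assume that $A$ is fibrant. Choose $p$ by Proposition~\ref{prop:exist}(i), and let $g\colon A_\infty\to A$ be given by Lemma~\ref{lem:approx}. By (A2), $g$ is an $\bL F(\caK^C)$-colocal equivalence, and the algebras $F(0)$, $FUA_k$ and $FM_k$ are $\bL F(\caK^C)$-colocal. The squares \eqref{eq:attach} are homotopy pushouts, so each $A_k$ is $\bL F(\caK^C)$-colocal by induction, and so is their homotopy colimit $A_\infty$. Thus $g$ is a colocalization of $A$ for which $Ug$ is a colocalization. Any other colocalization of $A$ is isomorphic to $g$ in the homotopy category.
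\end{proof}

\begin{remark}
\label{rem:nullary}
In arity zero, \cite[Theorem 3.8]{GRSO} asks only that tensoring with $\caO(\,;c)$ preserve colocal objects. This implies our condition when the unit is colocal. In general our condition is necessary: the identity of $F(0)$ is a colocalization of algebras, and $UF(0)(c)=\caO(\,;c)$. Theorem~\ref{thm:coloc} therefore proves the original statement in every case where it holds.

It does not always hold. Take the associative operad in pointed simplicial sets and $\caK=\{S^1\}$. The colocal objects are the connected ones, and they are closed under smashing with any object. The category of monoids is combinatorial and right proper, so it has the colocalized model structure required in \cite{GRSO}. But the initial monoid $S^0$ is not connected.
\end{remark}

\subsection{Localization of algebras}

Here the tower starts at the given algebra, and each step attaches the localization of the underlying object.

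\begin{theorem}
\label{thm:loc}
Let $\caO$ be a strongly admissible $C$-colored operad in $\caC$, and let $\caS$ satisfy {\rm(S)}. Every $\caO$-algebra $A$ has an $\bL F(\caS^C)$-localization. For every such localization $A\to A'$, the map $UA\to UA'$ is an $\caS^C$-localization.
\end{theorem}
\begin{proof}
We first replace $A$ by an $\caS$-flat algebra. The proof of Lemma~\ref{lem:approx} does not use that $\caK$ is a set, so we may apply it to the class of all objects. Then (K) is automatic, the colocal equivalences are the weak equivalences, and $p$ is a cofibrant replacement. It follows that $A$ is weakly equivalent to the colimit of a tower on $F(0)$. This colimit is $\caS$-flat by Lemmas~\ref{lem:free} and~\ref{lem:tower}(i).

So let $A_0=A$ be $\caS$-flat. Form a tower in which each $f_k\colon UA_k\to Y_k$ is a localization with cofibrant target, using Proposition~\ref{prop:exist}(ii). Then $UA_k\to M_k$ is a localization. By Proposition~\ref{prop:attach}(iii), each $A_k$ is $\caS$-flat and each $UA_k\to UA_{k+1}$ is a local equivalence. Thus $M_k\to M_{k+1}$ is a local equivalence between local objects, and so a weak equivalence. By Lemma~\ref{lem:tower}(ii), $UA\to UA_\infty$ is a localization.

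By (A2), the algebra $A_\infty$ is $\bL F(\caS^C)$-local, and the maps $FUA_k\to FM_k$ are $\bL F(\caS^C)$-local equivalences. By (A1), so are their homotopy pushouts $A_k\to A_{k+1}$ and the composite $A\to A_\infty$. Hence $A\to A_\infty$ is a localization of $A$, and any other is isomorphic to it in the homotopy category.
\end{proof}

\begin{remark}
\label{rem:general}
The hypotheses (K) and (S) enter only through Lemma~\ref{lem:free}. For an admissible $\Sigma$-cofibrant operad, both proofs therefore apply to any set of objects or maps of $\caC^C$ for which $F(0)$ has the corresponding flatness property. For example, modules over a monoid $B$ are the algebras for the monad $B\otimes-$. If the associated operad is strongly admissible, both conclusions hold for $B$-modules once $B\otimes^{\bL}-$ preserves colocal objects, respectively local equivalences; compare \cite[Theorems 4.4 and 4.15]{GRSO}. We do not revisit the results on enveloping algebras in \cite[\S4]{GRSO}.
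\end{remark}

\appendix
\section{Facts about model categories}
\label{app:model}

\subsection{Bousfield (co)localizations}

Let $\caM$ be a model category with derived mapping spaces $\map(-,-)$. Let $\caK$ be a set of objects and $\caS$ a set of maps in $\Ho(\caM)$.

A map $g$ is a \emph{$\caK$-colocal equivalence} if $\map(K,g)$ is a weak equivalence for all $K\in\caK$. An object $W$ is \emph{$\caK$-colocal} if $\map(W,g)$ is a weak equivalence for all such $g$. An object $Z$ is \emph{$\caS$-local} if $\map(s,Z)$ is a weak equivalence for all $s\in\caS$. A map $g$ is an \emph{$\caS$-local equivalence} if $\map(g,Z)$ is a weak equivalence for all such $Z$. A \emph{colocalization} is a colocal equivalence with colocal source, and a \emph{localization} is a local equivalence with local target. These notions depend only on images in $\Ho(\caM)$, and the existence statements in \S\ref{sec:main} refer to the homotopy category.

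We use the following facts; see \cite[Chapters 3, 15 and 17--19]{Hir}.
\begin{itemize}
\item[(A1)] Colocal objects and local equivalences are closed under homotopy colimits. In particular, local equivalences are stable under homotopy pushout. (Co)local equivalences satisfy two out of three, and a (co)local equivalence between (co)local objects is a weak equivalence. The (co)localization of an object is unique up to isomorphism in $\Ho(\caM)$.
\item[(A2)] For a Quillen adjunction $(F,U)$ one has $\map(\bL FX,A)\simeq\map(X,\bR UA)$. Hence a map $g$ is an $\bL F(\caK)$-colocal equivalence if and only if $\bR Ug$ is a $\caK$-colocal equivalence, and an object $A$ is $\bL F(\caS)$-local if and only if $\bR UA$ is $\caS$-local. It follows that $\bL F$ preserves colocal objects and local equivalences.
\item[(A3)] The following are cofibrant and compute homotopy colimits: coproducts of cofibrant objects, orbits of projectively cofibrant $G$-objects, pushouts of cofibrant objects along a cofibration, and colimits of possibly transfinite sequences of cofibrations between cofibrant objects. If $\caM$ is simplicial, the same holds for the realization of a Reedy cofibrant simplicial object $E_\bullet$, and $E_0\to|E_\bullet|$ is a cofibration. The homotopy colimit of a sequence is unchanged on passing to a cofinal subsequence.
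\end{itemize}

\subsection{Existence of (co)localizations}

The proofs in \S\ref{sec:main} use (co)localizations of objects of $\caC^C$. Their existence is well known for combinatorial and for cellular model categories. We check that it also follows from the standing convention of \cite[Appendix A]{GRSO}, by which the domains and codomains of the set $I$ of generating cofibrations are small relative to the $I$-cell maps.

Let $\caM$ be a cofibrantly generated simplicial model category with this property, such as $\caC^C$. Call an object \emph{small} if it is small relative to all cofibrations. The domains and codomains of $I$ are small \cite[Proposition 2.1.16]{Hov}, and small objects are closed under colimits and retracts \cite[\S10.4]{Hir}. Hence the target of a cofibration with small source is small. In particular, cofibrant objects are small. The next proof adapts an argument of J.~Smith; see \cite[\S1]{Bek}.

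\begin{lemma}
\label{lem:J}
There is a set $J'$ of generating trivial cofibrations with small domains.
\end{lemma}
\begin{proof}
Consider a commutative square from an element $i\colon P\to P'$ of $I$ to a weak equivalence $X\to Y$. Factor $P\to X$ as a cofibration followed by a trivial fibration $X'\to X$. Factor $X'\amalg_PP'\to Y$ as a cofibration followed by a trivial fibration $Y'\to Y$. The square then factors through $X'\to Y'$, which is a trivial cofibration with small domain.

Let $j$ be a generating trivial cofibration. Apply the small object argument for $I$ to $j$, but for each square attach $X'\to Y'$ in place of $i$. This is possible at every stage, since we attach only trivial cofibrations and the map to the codomain of $j$ remains a weak equivalence. We obtain $j=qe$, where $q$ is a trivial fibration and $e$ is a relative cell complex on a set of trivial cofibrations with small domains. By lifting, $j$ is a retract of $e$. Let $J'$ be the union of these sets over all $j$.
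\end{proof}

\begin{proposition}
\label{prop:exist}
Let $\caK$ be a set of objects and $\caS$ a set of maps in $\Ho(\caM)$.
\begin{itemize}
\item[{\rm(i)}] Every fibrant $X$ has a colocalization $Y\to X$ which is a fibration with cofibrant source.
\item[{\rm(ii)}] Every cofibrant $X$ has a localization $X\to Y$ with cofibrant target.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), represent $\caK$ by cofibrant objects. Apply the small object argument to $0\to X$, using $J'$ and the maps $\partial\Delta[n]\otimes K\to\Delta[n]\otimes K$ for $K\in\caK$. This gives a fibration $Y\to X$ for which each $\Map(K,Y)\to\Map(K,X)$ is a trivial fibration. The cell complex $Y$ is cofibrant, and it is colocal by (A1) and (A3).

For (ii), represent $\caS$ by cofibrations between cofibrant objects. Apply the small object argument to $X\to *$, using $J'$ and the pushout products of these cofibrations with the maps $\partial\Delta[n]\to\Delta[n]$. This gives a cofibration $X\to Y$ such that $Y$ is fibrant and $\Map(s,Y)$ is a trivial fibration for $s\in\caS$. So $Y$ is local. For fibrant local $Z$, the functor $\Map(-,Z)$ takes each attached map to a trivial fibration, and hence does the same to $X\to Y$.
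\end{proof}

\section{Products over the set of colors}
\label{app:colors}

In \cite{GRSO} the colorwise notions are introduced by means of the products $\caK^\Pi=\prod_{c\in C}\caK$ and $\caS^\Pi=\prod_{c\in C}\caS$. These give the colorwise notions when $\caC$ is pointed or there is one color, but in general they can differ because mapping spaces may be empty. Both theorems also hold for the products. The necessary condition in arity zero then reads that $T(0)$ is $\caK^\Pi$-colocal.

By Remark~\ref{rem:general}, it suffices to check that $T$ preserves the relevant cofibrant objects, and the relevant maps between cofibrant objects. We use that a product of maps of Kan complexes with nonempty targets is a weak equivalence if and only if each factor is one.

Call an object of $\caC^C$ \emph{$\caK$-large} if it receives a map from an element of $\caK^\Pi$ in the homotopy category. A map with $\caK$-large target is a $\caK^\Pi$-colocal equivalence exactly when it is a colorwise colocal equivalence. Every other map is a $\caK^\Pi$-colocal equivalence. Hence the $\caK^\Pi$-colocal objects are those weakly equivalent to $0$, together with the $\caK$-large colorwise colocal ones. The unit $X\to TX$ shows that $T$ preserves $\caK$-large objects, so Lemma~\ref{lem:free} and the condition on $T(0)$ give the claim.

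Call an object \emph{$\caS$-large} if it receives a map from the source of an element of $\caS^\Pi$ in the homotopy category. An $\caS$-large object is $\caS^\Pi$-local exactly when it is colorwise local, and every other object is $\caS^\Pi$-local. Hence a map with $\caS$-large source is an $\caS^\Pi$-local equivalence exactly when it is a colorwise local equivalence. Now let $X\to Y$ be an $\caS^\Pi$-local equivalence whose source is not $\caS$-large. Since $X$ is local, there is a map $Y\to X$ in the homotopy category. Thus $Y$ is not $\caS$-large either, so it is local, and $X\to Y$ is a weak equivalence. The claim again follows from Lemma~\ref{lem:free}, because $T$ preserves $\caS$-large objects and weak equivalences between cofibrant objects.

\end{document}
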